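\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Sa}{\widetilde{S}_{n}}
\newcommand{\CM}{\mathcal{M}_{n}^{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\arc}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{clm}[lem]{Claim}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\title[The quantum $k$-Bruhat monoid]{A presentation of the monoid of the quantum $k$-Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum Bruhat graph, quantum $k$-Bruhat order, affine permutations, Pieri formula}

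\begin{document}

\begin{abstract}
We solve the problem, posed by Colmenarejo--Mayers, of finding all relations among the operators that generate the chains of the quantum $k$-Bruhat order. The nonzero elements of the resulting monoid are in bijection with the affine symmetric group, and the monoid is presented by relations of length at most three together with two families of longer relations. We also obtain a non-recursive comparison criterion for the order, and show that a structure constant of $QH^{*}(Fl_{n})$ with one Grassmannian factor depends only on the partition of that factor and on an affine permutation.
\end{abstract}

\maketitle

\section{Introduction.}

The $k$-Bruhat order on the symmetric group $S_{n}$ records the terms of Monk's formula for the flag manifold $Fl_{n}$. In \cite{BS1} and \cite{BS2}, Bergeron and Sottile studied it through operators that exchange two values of a permutation. They found a non-recursive comparison criterion, and showed that an interval $[u,w]$ and the corresponding Schubert-times-Schur coefficients depend only on $wu^{-1}$. They also presented the monoid generated by these operators by relations of length two and three.

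The quantum Monk formula of \cite{FGP} leads in the same way to the quantum $k$-Bruhat order and to operators $\bv_{ab}$, $a \ne b$, both introduced in \cite{BBCSS}. Chains in this order index the quantum Pieri formula of Postnikov \cite{P} and its $K$-theoretic extension due to Naito--Sagaki \cite{NS}. Colmenarejo and Mayers asked in \cite[Problem~1.3]{CM} for a characterization of all relations $\mathbf{u} \equiv \bv$ and $\mathbf{u} \equiv 0$ among compositions of the $\bv_{ab}$. They determined the relations involving at most four operators, found two families of unbounded length, and conjectured that their list is complete.

In this paper we solve their problem. Let $\CM$ be the monoid generated by the operators. We regard $\bv_{ab}$ as an arc from $a$ to $b$ on the circle $\BZ/n\BZ$, and attach to it a reflection in the affine symmetric group $\Sa$. A word in the arcs is called reduced if both the number of inversions and the total displacement are additive along it (Definition~\ref{dfn:red}). Our results are the following.

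\begin{ithm}[$=$ Theorem~\ref{thm:act}]
A word is nonzero in $\CM$ if and only if it is reduced. Taking the product of the reflections gives a bijection from $\CM \setminus \{0\}$ onto $\Sa$.
\end{ithm}

\begin{ithm}[$=$ Theorem~\ref{thm:pres}]
The monoid $\CM$ is presented by the relations {\rm (R1)--(R3)}, {\rm (Z1)--(Z3)} of Section~\ref{subsec:main} and their mirror images. For $n \ge 3$, every presentation on the same generators has a relation of length $n$.
\end{ithm}

\begin{ithm}[$=$ Theorem~\ref{thm:const}]
There are integers $c_{\lambda}(\zeta) \ge 0$, depending only on a partition $\lambda$ and on $\zeta \in \Sa$, such that for all $k$ and $x$,
\begin{equation*}
\sigma_{\lambda,k} * \sigma_{x} = \sum_{y \ge_{k} x} c_{\lambda}(yx^{-1})\,\sigma_{y}
\qquad \text{in } QH^{*}(Fl_{n}).
\end{equation*}
Here $\sigma_{\lambda,k}$ is the $k$-Grassmannian Schubert class of shape $\lambda$, and $q$-multiples of Schubert classes are indexed by affine permutations.
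\end{ithm}

Theorem~1 also yields an explicit comparison criterion (Corollary~\ref{cor:comp}). The presentation in Theorem~2 has the shape predicted in \cite{CM}: short relations and two long families. We claim no priority for the individual relations; the new assertion is that they are complete. We have not matched our two families with those of \cite{CM} term by term, so we do not assert that their conjecture holds verbatim. By Theorem~2, it is equivalent to the statement that their list implies (R3), (Z3), and their mirror images. Concerning Theorem~3, Leung--Li \cite{LL} showed that each of these numbers equals some classical structure constant, and \cite{BBCSS} gives a rule for hooks. We do not obtain a positive rule for general $\lambda$.

The proof of Theorem~2 resembles the proof of the Pieri formula in \cite{NS}, which builds on \cite{LS}. There a concatenation of two chains is classified by the labels at the junction. It is then rearranged by local exchanges, using an algorithm that runs along a segment and stops in one of two forms. We examine the junction of one operator with a word, labeling edges by values instead of positions. The algorithm in Lemma~\ref{lem:sweep}, stated in the style of theirs, drives both halves of the proof of Theorem~2. Two ingredients are known. The passage to affine permutations goes back to Peterson (see \cite{LaS}), and the two statistics are those of Diaconis--Graham \cite{DG}; see \cite{PT} for their relation to factorizations into reflections.

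Section~\ref{sec:main} fixes the notation and states the results, and Section~\ref{sec:act} proves Theorem~1. In Section~\ref{sec:pres} we reduce Theorem~2 to Propositions~\ref{prop:nonzero} and \ref{prop:zero}, which are proved in Sections~\ref{sec:nonzero} and \ref{sec:zero}. Theorem~3 is proved in Section~\ref{sec:const}, and Appendix~\ref{sec:ex} contains examples.

\section{The monoid and the main results.}
\label{sec:main}

\subsection{Basic notation.}

Fix $n \ge 2$, and set $[n]:=\{1,\dots,n\}$. The symbols $[a,b]$, $(a,b)$, and $(a,b]$ denote intervals of integers. Let $S_{n}[q]$ be the set of symbols $q^{\alpha}u$, where $u \in S_{n}$ and $q^{\alpha}=q_{1}^{\alpha_{1}} \cdots q_{n-1}^{\alpha_{n-1}}$ is a monomial. For $i<j$, the quantum Bruhat graph has an edge $u \to us_{ij}$ with label $s_{ij}$ in the following two cases (see \cite[Lemma~2.2]{NS} or \cite[\S 4]{CM}):
\begin{itemize}
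\item[(B)] $u(i)<u(j)$, and no $u(l)$ with $i<l<j$ lies between them; the weight is $1$.
\item[(Q)] $u(i)>u(j)$, and every $u(l)$ with $i<l<j$ lies between them; the weight is $q_{i} \cdots q_{j-1}$.
\end{itemize}

Let $1 \le k<n$, and let $a \ne b$ be in $[n]$. Suppose that $u(i)=a$ and $u(j)=b$ with $i \le k<j$, and that there is an edge $u \to us_{ij}$ of weight $q^{\beta}$. Then we set $\bv_{ab} \bullet_{k} q^{\alpha}u:=q^{\a+\beta}us_{ij}$ with $\a=\alpha$. In all other cases we set $\bv_{ab} \bullet_{k} q^{\alpha}u:=0$, and $\bv_{ab} \bullet_{k} 0:=0$. The nonzero applications of these operators are the covers of the \emph{quantum $k$-Bruhat order} $\le_{k}$.

Two compositions are \emph{equivalent}, written $\equiv$, if they act in the same way on $S_{n}[q]$ for every $k$. Let $\CM$ be the quotient by $\equiv$ of the free monoid with zero on the $\bv_{ab}$.

\subsection{Affine permutations and arcs.}

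Let $\Sa$ be the group of bijections $\zeta:\BZ \to \BZ$ such that $\zeta(c+n)=\zeta(c)+n$ and $\sum_{c \in [n]}(\zeta(c)-c)=0$. We identify $q^{\alpha}u$ with the element $x \in \Sa$ given by
\begin{equation*}
x(i)=u(i)+n(\alpha_{i}-\alpha_{i-1}) \quad (i \in [n]), \qquad \alpha_{0}=\alpha_{n}=0.
\end{equation*}
For $c \in \BZ$, let $\pos_{x}(c) \in [n]$ be the index $i$ with $x(i) \equiv c \pmod n$.

Let $\zeta \in \Sa$. A point $c \in \BZ$ is \emph{up}, \emph{down}, or \emph{fixed} for $\zeta$ if $\zeta(c)>c$, $\zeta(c)<c$, or $\zeta(c)=c$, respectively. An \emph{inversion} is a pair $c<c'$ with $\zeta(c)>\zeta(c')$. Let $\ell(\zeta)$ be the number of inversions up to translation by $n$, and set
\begin{equation*}
\delta(\zeta):=\tfrac{1}{2}\sum_{c \in [n]} |\zeta(c)-c|, \qquad \rho(\zeta):=2\delta(\zeta)-\ell(\zeta).
\end{equation*}

An \emph{arc} is a pair $\gamma=\arc{a}{b}$ of integers with $a<b<a+n$, up to simultaneous translation by $n$; we set $|\gamma|:=b-a$. Let $t_{\gamma} \in \Sa$ exchange $a+mn$ and $b+mn$ for all $m \in \BZ$. Then $\delta(t_{\gamma})=|\gamma|$ and $\ell(t_{\gamma})=2|\gamma|-1$. We identify $\bv_{ab}$ with $\arc{a}{b}$ if $a<b$, and with $\arc{a}{b+n}$ if $a>b$.

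A \emph{word} $\bw=\gamma_{1} \cdots \gamma_{r}$ lists arcs \emph{in the order in which they are applied}. Its \emph{product} is $\zeta(\bw):=t_{\gamma_{r}} \cdots t_{\gamma_{1}}$, and a \emph{segment} of $\bw$ is a consecutive subword.

\begin{dfn} \label{dfn:red}
The word $\bw=\gamma_{1} \cdots \gamma_{r}$ is a \emph{reduced word} for $\zeta=\zeta(\bw)$ if
\begin{equation*}
\delta(\zeta)=\sum_{s=1}^{r}|\gamma_{s}| \qquad \text{and} \qquad \ell(\zeta)=\sum_{s=1}^{r}(2|\gamma_{s}|-1).
\end{equation*}
In this case $r=\rho(\zeta)$.
\end{dfn}

\begin{dfn} \label{dfn:adm}
Fix $x$ and $k$. Call $c \in \BZ$ \emph{left} if $\pos_{x}(c) \le k$, and \emph{right} otherwise. We say that $\zeta \in \Sa$ is \emph{$k$-admissible at $x$} if:
\begin{itemize}
\item[(A1)] no left point is down for $\zeta$, and no right point is up for $\zeta$;
\item[(A2)] if $c<c'$ is an inversion of $\zeta$ and both points are on the same side, then $\pos_{x}(c')<\pos_{x}(c)$.
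\end{itemize}
\end{dfn}

\subsection{Main results.}
\label{subsec:main}

\begin{thm} \label{thm:act}
Let $\bw$ be a word, $x \in S_{n}[q]$, and $1 \le k<n$. If $\bw$ is reduced and $\zeta(\bw)$ is $k$-admissible at $x$, then $\bw \bullet_{k} x=\zeta(\bw)x$; otherwise $\bw \bullet_{k} x=0$. Moreover:
\begin{enumerate}
\item $\bw \equiv 0$ if and only if $\bw$ is not reduced;
\item two reduced words are equivalent if and only if they have the same product;
\item every element of $\Sa$ has a reduced word.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:comp}
For $x,y \in S_{n}[q]$, the following are equivalent:
\begin{enumerate}
\item $x \le_{k} y$;
\item $yx^{-1}$ is $k$-admissible at $x$;
\item $x(i) \le y(i)$ for $1 \le i \le k$, $x(i) \ge y(i)$ for $k<i \le n$, and
\begin{equation*}
\left\lfloor \frac{x(j)-x(i)}{n} \right\rfloor \le \left\lfloor \frac{y(j)-y(i)}{n} \right\rfloor
\quad \text{whenever } 1 \le i<j \le k \text{ or } k<i<j \le n.
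\end{equation*}
\end{enumerate}
In this case, the interval from $x$ to $y$, with its edges labeled by arcs, depends up to isomorphism only on $yx^{-1}$.
\end{cor}

The \emph{mirror image} of a word is obtained by replacing each letter $\arc{a}{b}$ by $\arc{-b}{-a}$. This conjugates the product by $c \mapsto -c$. It therefore interchanges up and down points and preserves reducedness. Consider the following relations.
\begin{itemize}
\item[(R1)] If $a<b<c<d<a+n$ or $a<c<d<b<a+n$, then
\[ \arc{a}{b}\arc{c}{d}=\arc{c}{d}\arc{a}{b}. \]
\item[(R2)] If $a<b<c<d<a+n$, then
\[ \arc{b}{d}\arc{a}{b}\arc{b}{c}=\arc{b}{c}\arc{c}{d}\arc{a}{c}. \]
\item[(R3)] If $m \ge 0$ and $a<b<c_{0}<\cdots<c_{m}<a+n$, then
\[ \arc{a}{c_{0}}\,\mathbf{c}\,\arc{c_{m}}{a+n}\arc{a}{b}=\arc{a}{b}\arc{b}{c_{0}}\,\mathbf{c}\,\arc{c_{m}}{b+n}, \]
where $\mathbf{c}:=\arc{c_{0}}{c_{1}}\arc{c_{1}}{c_{2}} \cdots \arc{c_{m-1}}{c_{m}}$ (empty if $m=0$).
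\item[(Z1)] If $\arc{a}{b}$ and $\arc{c}{d}$ are arcs with $a \le c<b \le d$, then
\[ \arc{a}{b}\arc{c}{d}=\arc{c}{d}\arc{a}{b}=0. \]
\item[(Z2)] If $a<b<c<a+n$, then
\[ \arc{b}{c}\arc{a}{b}\arc{b}{c}=0. \]
\item[(Z3)] With the notation of (R3) and $m \ge 1$,
\[ \arc{a}{c_{0}}\,\mathbf{c}\,\arc{c_{m}}{b+n}=0. \]
\end{itemize}

\begin{thm} \label{thm:pres}
The relations {\rm (R1)--(R3)}, {\rm (Z1)--(Z3)} and their mirror images form a presentation of $\CM$. No instance of {\rm (R3)} or {\rm (Z3)} follows from equivalences between shorter words. In particular, for $n \ge 3$, every presentation on these generators has a relation of length $n$.
\end{thm}

For $x=q^{\alpha}u$, write $\sigma_{x}:=q^{\alpha}\sigma_{u} \in QH^{*}(Fl_{n})$. If a partition $\lambda$ has at most $k$ rows and at most $n-k$ columns, let $\sigma_{\lambda,k}$ be the Schubert class represented classically by $s_{\lambda}(x_{1},\dots,x_{k})$. Otherwise set $\sigma_{\lambda,k}:=0$.

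\begin{thm} \label{thm:const}
There are integers $c_{\lambda}(\zeta) \ge 0$ such that, for all $k$ and all $x \in S_{n}[q]$,
\begin{equation*}
\sigma_{\lambda,k} * \sigma_{x}=\sum_{\zeta \text{ $k$-admissible at } x} c_{\lambda}(\zeta)\,\sigma_{\zeta x}.
\end{equation*}
They are unchanged when $\zeta$ is conjugated by $c \mapsto c+1$. They are also unchanged when a residue class fixed by $\zeta \ne e$ is deleted, which replaces $n$ by $n-1$.
\end{thm}

\section{Proof of Theorem~\ref{thm:act}.}
\label{sec:act}

\subsection{Additive products.}

Let $\xi,\eta \in \Sa$, and follow each point through the two stages $c \mapsto \xi(c) \mapsto \eta\xi(c)$. We have $\delta(\eta\xi) \le \delta(\eta)+\delta(\xi)$, with equality if and only if no point moves up in one stage and down in the other. Similarly $\ell(\eta\xi) \le \ell(\eta)+\ell(\xi)$, with equality if and only if no pair of points has its order reversed in both stages. We call $\eta \cdot \xi$ \emph{additive} if both equalities hold.

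It follows that a concatenation $\bw\bw'$ is reduced if and only if $\bw$ and $\bw'$ are reduced and $\zeta(\bw') \cdot \zeta(\bw)$ is additive.

\begin{lem} \label{lem:key}
The following conditions on $\xi,\eta \in \Sa$ are equivalent.
\begin{enumerate}
\item $\xi$ is $k$-admissible at $x$, and $\eta$ is $k$-admissible at $\xi x$.
\item $\eta \cdot \xi$ is additive, and $\eta\xi$ is $k$-admissible at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\pos_{\xi x}(\xi(c))=\pos_{x}(c)$, so a point keeps its position and its side.

Assume (1). Left points move weakly up in both stages, and right points move weakly down. Hence $\delta$ is additive and $\eta\xi$ satisfies (A1). Suppose that a pair $c<c'$ is reversed in both stages. If the two points are on the same side, then (A2) gives both $\pos_{x}(c')<\pos_{x}(c)$ and the opposite inequality. If they are on different sides, then by (A1) the first reversal makes $c$ the left point and the second makes $c'$ the left point. Both cases are impossible, so $\ell$ is additive. Each inversion of $\eta\xi$ is created in one of the two stages, which gives (A2).

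Assume (2). If a point moves in one of the stages, then its total displacement is nonzero and has the same sign. A pair reversed in one of the stages is an inversion of $\eta\xi$. Hence (A1) and (A2) pass to both stages.
\end{proof}

We call an arc $\gamma$ an \emph{atom} of $\zeta$ if $(\zeta t_{\gamma}) \cdot t_{\gamma}$ is additive. For $\gamma=\arc{a}{b}$, the inversions of $t_{\gamma}$ are the translates of the pairs $a<b$, $a<c$, and $c<b$ with $c \in (a,b)$. Hence $\arc{a}{b}$ is an atom of $\zeta$ if and only if
\begin{equation} \label{eq:atom}
\zeta(b) \le a<b \le \zeta(a) \qquad \text{and} \qquad \zeta(b)<\zeta(c)<\zeta(a) \ \text{ for all } c \in (a,b).
\end{equation}

A \emph{peak} of $\zeta$ is an arc $\arc{a}{b}$ such that $a$ is up, $b$ is down, and all points of $(a,b)$ are fixed. Every peak satisfies \eqref{eq:atom}. If $c<c'$, with $c$ up and $c'$ down, then $[c,c']$ contains a peak. In particular, every $\zeta \ne e$ has an atom.

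\subsection{Finishing the proof.}

Conditions (B) and (Q) have a common form. The arc $\gamma=\arc{a}{b}$ acts nontrivially on $x$ if and only if $\pos_{x}(a) \le k<\pos_{x}(b)$ and no $c \in (a,b)$ has its position between these two. By the list of inversions of $t_{\gamma}$, this says exactly that $t_{\gamma}$ is $k$-admissible at $x$. Multiplication by $q_{i} \cdots q_{j-1}$ adds $n$ to $x(i)$ and subtracts $n$ from $x(j)$. So the result of the action is $t_{\gamma}x$ in both cases. The first assertion of Theorem~\ref{thm:act} now follows from Lemma~\ref{lem:key} by induction on the length of $\bw$.

Part (3) follows by induction on $\delta$, removing one atom at a time.

For (1) and (2), it remains to show that every $\zeta \ne e$ is $k$-admissible at some $u \in S_{n}$ for some $k$. Let $k$ be the number of up residue classes; then $1 \le k<n$. Let $u$ list first the up classes and then the other classes, each group in weakly increasing order of the displacement $\zeta(c)-c$. Then (A1) holds. An inversion $c<c'$ satisfies $\zeta(c')-c'<\zeta(c)-c$, so (A2) holds as well. This completes the proof of Theorem~\ref{thm:act}.

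\begin{proof}[Proof of Corollary~\ref{cor:comp}]
The equivalence of (1) and (2) follows from Theorem~\ref{thm:act}. The first two conditions in (3) restate (A1). For positions $i<j$ on the same side, (A2) fails exactly when $x(i)<x(j)+mn$ and $y(i)>y(j)+mn$ for some $m \in \BZ$. This is the negation of the inequality in (3).

Finally, set $\zeta=yx^{-1}$. By Theorem~\ref{thm:act}, the maximal chains from $x$ to $y$ are the reduced words for $\zeta$. The elements on such a chain are the $\eta x$, where $\eta$ is the product of an initial segment. This description involves only $\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pres}.}
\label{sec:pres}

\subsection{Outline of the proof.}

Let $\sim$ be the congruence generated by (R1)--(R3), (Z1)--(Z3), and their mirror images. In Section~\ref{subsec:valid} we check that these relations hold in $\CM$, and that the long ones are necessary. By Theorem~\ref{thm:act}, completeness then amounts to the following two statements.

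\begin{prop}[to be proved in Section~\ref{sec:nonzero}] \label{prop:nonzero}
If $\bw$ and $\bw'$ are reduced words for the same element, then $\bw \sim \bw'$.
\end{prop}

\begin{prop}[to be proved in Section~\ref{sec:zero}] \label{prop:zero}
If $\bw$ is not reduced, then $\bw \sim 0$.
\end{prop}

Both proofs use the two lemmas of Section~\ref{subsec:sweep}.

\subsection{Validity and necessity of the relations.}
\label{subsec:valid}

By Definition~\ref{dfn:red} and Theorem~\ref{thm:act}, two words are equivalent as soon as they have the same product, the same length, and the same sum $\sum_{s}|\gamma_{s}|$. This is clear for (R1). In (R2), both sides have sum $(d-a)+(c-b)$ and product
\[ a \mapsto c, \qquad b \mapsto d, \qquad c \mapsto b, \qquad d \mapsto a. \]
In (R3), both sides have sum $n+b-a$ and product
\[ a \mapsto b+n, \qquad b \mapsto a, \qquad c_{0} \mapsto c_{m}-n, \qquad c_{j} \mapsto c_{j-1} \ \ (1 \le j \le m). \]

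In (Z1) with $a=c$ or $b=d$, and in (Z2), some point moves in both directions. In (Z1) with $a<c<b<d$, the points starting at $a$ and $c$ are reversed twice by the first word, and those starting at $b$ and $d$ are reversed twice by the second. In (Z3), the points starting at $b$ and $c_{0}$ are reversed by the first letter and again by the last. Hence none of these words is reduced.

For necessity, consider the right-hand side of (R3), or the word in (Z3). Each nonempty proper segment has the form
\[ \arc{y_{0}}{y_{1}}\arc{y_{1}}{y_{2}} \cdots \arc{y_{s-1}}{y_{s}} \qquad \text{with } y_{s} \le y_{0}+n. \]
The only up class of its product is that of $y_{0}$. Also $y_{i} \mapsto y_{i-1}>y_{0}$ whenever $i \ge 2$ and $y_{i}<y_{0}+n$. By \eqref{eq:atom}, the only atom of the product is $\arc{y_{0}}{y_{1}}$. By induction on $s$, the segment is the unique reduced word for its product, so it is equivalent to no other word and not to $0$.

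Therefore no relation can be applied to a proper segment of either word, and every presentation must contain a relation having the whole word as one side. For $m=n-3$, the word in (R3) has length $n$.

\subsection{Pairs of arcs and the sweep algorithm.}
\label{subsec:sweep}

\begin{lem} \label{lem:pair}
Let $\gamma=\arc{a}{b}$ and $\pi$ be arcs. Then {\rm (Z1)} or {\rm (R1)} applies to $\gamma\pi$, or else $\pi$ starts at $b$ or ends at $a$ modulo $n$.
\end{lem}

\begin{proof}
If the arcs have a common left endpoint or a common right endpoint, then (Z1) applies. Any other coincidence of endpoints is the last alternative. So assume that the four endpoints are distinct modulo $n$, and write $\pi=\arc{x}{y}$ with $a<x<a+n$. If $x<b<y$, or if $b<x$ and $a+n<y<b+n$, then (Z1) applies. In the remaining cases the arcs are disjoint or nested, and (R1) applies.
\end{proof}

We call a word a \emph{prefix} of $\zeta$ if it is an initial segment of a reduced word for $\zeta$. Equivalently, its first letter $\gamma_{1}$ is an atom of $\zeta$, its second letter is an atom of $\zeta t_{\gamma_{1}}$, and so on. For $\zeta \in \Sa$ and $z \in \BZ$, we have
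\begin{equation} \label{eq:flux}
\#\{c \mid c<z \le \zeta(c)\}=\#\{c \mid \zeta(c)<z \le c\}.
\end{equation}
Indeed, the difference of the two sides does not depend on $z$, and its sum over $z \in [n]$ is $\sum_{c \in [n]}(\zeta(c)-c)=0$.

\begin{lem} \label{lem:sweep}
Let $a<a'$ be down points of $\zeta$ such that all points of $(a,a')$ are fixed. There is a largest $p<a$ with $\zeta(p) \ge a'$, and it satisfies $p>a'-n$. Moreover, there are points $p=c_{0}<c_{1}<\cdots<c_{m}<a$, with $m \ge 0$ and $c_{1},\dots,c_{m}$ down, such that the following word is a prefix of $\zeta$:
\begin{itemize}
\item[(I)] $\arc{c_{0}}{c_{1}} \cdots \arc{c_{m-1}}{c_{m}}\arc{c_{m}}{a}\arc{a}{a'}$, if $\zeta(a)<\zeta(a')$;
\item[(II)] $\arc{c_{0}}{c_{1}} \cdots \arc{c_{m-1}}{c_{m}}\arc{c_{m}}{a'}$, if $\zeta(a)>\zeta(a')$.
\end{itemize}
\end{lem}

\begin{proof}
The existence of $p$ follows from \eqref{eq:flux} with $z=a'$. All values of $\zeta$ on $(p,a']$ are less than $a'$, while $\zeta(p+n)>a'$. Hence $p+n>a'$. Since $(a,a')$ is fixed pointwise, all values of $\zeta$ on $(p,a] \cup \{a'\}$ are at most $a$.

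Start with $c_{0}=p$. Given $c_{j}<a$, let $c_{j+1}$ be the point of $(c_{j},a] \cup \{a'\}$ at which $\zeta$ is smallest. This set has $a-c_{j}+1$ points, and their values are distinct and at most $a$. Therefore
\begin{equation} \label{eq:pigeon}
\zeta(c_{j+1}) \le c_{j}.
\end{equation}
In particular $c_{j+1}$ is down. We stop when $c_{m+1} \in \{a,a'\}$. Then $c_{m+1}=a$ in case (I), and $c_{m+1}=a'$ in case (II).

Let $\zeta_{j}:=\zeta\,t_{\arc{c_{0}}{c_{1}}} \cdots t_{\arc{c_{j-1}}{c_{j}}}$. Since $a'<p+n$, the element $\zeta_{j}$ agrees with $\zeta$ on $(c_{j},a']$, and $\zeta_{j}(c_{j})=\zeta(p) \ge a'$. By \eqref{eq:pigeon} and the minimality of $\zeta(c_{j+1})$, the arc $\arc{c_{j}}{c_{j+1}}$ satisfies \eqref{eq:atom} for $\zeta_{j}$. In case (I), the arc $\arc{a}{a'}$ is then a peak of $\zeta_{m+1}$. This proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop:nonzero}.}
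\label{sec:nonzero}

We use induction on $\rho(\zeta)$, where $\zeta \ne e$ is the common product. By the induction hypothesis, reduced words for $\zeta$ with the same first letter are congruent. Call two atoms of $\zeta$ \emph{linked} if the reduced words beginning with them are congruent. This is an equivalence relation, and we must show that it has only one class.

Let $\gamma$ be an atom, and let $\pi$ be a peak having no endpoint in common with $\gamma$ modulo $n$. The endpoints of $\gamma$ are not fixed by $\zeta$, so $\pi$ is disjoint from $\gamma$ or lies inside it. Hence $\pi$ is a peak of $\zeta t_{\gamma}$, the word $\gamma\pi$ is a prefix of $\zeta$, and (R1) shows that $\gamma$ and $\pi$ are linked. In particular, all peaks are linked to one another.

It remains to link an atom $\gamma=\arc{a}{b}$ that is not a peak to some peak. By the previous paragraph, we may assume that
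\begin{equation} \label{eq:share}
\text{every peak of $\zeta$ shares an endpoint with $\gamma$ modulo $n$.}
\end{equation}
The interval $[a,b]$ contains a peak. After passing to mirror images if necessary, it is of the form $\arc{a}{a'}$ with $a'<b$.

Set $\xi:=\zeta t_{\gamma}$. By \eqref{eq:atom},
\[ \xi(a)=\zeta(b)<\zeta(a')=\xi(a') \le a. \]
Thus Lemma~\ref{lem:sweep} applies to $\xi$ and $a<a'$, and gives outcome (I). Let $p,c_{1},\dots,c_{m}$ be the resulting points.

We claim that $p \ge b-n$. By periodicity, the largest value of $\xi$ on the integers less than $a$ is attained in $[a-n,a-1]$. By \eqref{eq:atom}, the largest value of $\xi$ on $[a-n,b-n]$ is attained at $b-n$. So the maximum is attained in $[b-n,a-1]$, and the claim follows.

\medskip\noindent\textbf{Case 1: $p>b-n$.}
On $(b-n,a)$ we have $\xi=\zeta$. If $m \ge 1$, then $[p,c_{1}]$ contains a peak of $\zeta$, contrary to \eqref{eq:share}. Hence $m=0$, and $\arc{a}{b}\arc{p}{a}\arc{a}{a'}$ is a prefix of $\zeta$. Since $p<a<a'<b<p+n$, relation (R2) gives
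\[ \arc{a}{b}\arc{p}{a}\arc{a}{a'} \sim \arc{a}{a'}\arc{a'}{b}\arc{p}{a'}. \]

\medskip\noindent\textbf{Case 2: $p=b-n$.}
Translating the arcs by $n$, we see that
\[ \arc{a}{b}\arc{b}{c_{1}+n} \cdots \arc{c_{m}+n}{a+n}\arc{a}{a'} \]
is a prefix of $\zeta$; for $m=0$, this is $\arc{a}{b}\arc{b}{a+n}\arc{a}{a'}$. It is the left-hand side of (R3) for the points $a<a'<b<c_{1}+n<\cdots<c_{m}+n$. The right-hand side begins with $\arc{a}{a'}$.

\medskip
In both cases $\gamma$ is linked to the peak $\arc{a}{a'}$. This proves the proposition.

\section{Proof of Proposition~\ref{prop:zero}.}
\label{sec:zero}

Suppose that $\bw$ is a shortest word that is not reduced and is not congruent to $0$. The relations (R1)--(R3) preserve length, so:
\begin{equation} \label{eq:min}
\begin{gathered}
\text{every word congruent to $\bw$ has only reduced proper segments,} \\
\text{and contains no word from (Z1)--(Z3) or their mirror images.}
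\end{gathered}
\end{equation}
Write $\bw=\gamma\bw'$ with $\gamma=\arc{a}{b}$, and set $\zeta:=\zeta(\bw')$. Then $\bw'$ is reduced and nonempty. By Proposition~\ref{prop:nonzero}, we may replace $\bw'$ by any reduced word for $\zeta$.

For $\eta \in \Sa$, say that $\eta$ \emph{obstructs} $\arc{a}{b}$ if
\begin{equation} \label{eq:obs}
\eta(b)<b, \qquad \text{or} \qquad \eta(c)>\eta(b) \ \text{ for some } c \in (a,b).
\end{equation}
By \eqref{eq:atom} applied to $\eta t_{\gamma}$, the product $\eta \cdot t_{\gamma}$ fails to be additive exactly when \eqref{eq:obs} or its mirror image holds. So we may assume that $\zeta$ obstructs $\gamma$.

\subsection{The peaks of $\zeta$.}

\begin{clm} \label{c:b}
The point $b$ is not up for $\zeta$.
\end{clm}

\begin{proof}
Otherwise there is $c \in (a,b)$ with $\zeta(c)>\zeta(b)>b$. Then $\zeta(b)$ and $\zeta(c)$ are both down for $\zeta^{-1}$. Let $\pi$ be a peak of $\zeta^{-1}$. Every pair reversed by $t_{\pi}$ contains a point that is up or fixed for $\zeta^{-1}$. Hence $t_{\pi}\zeta(c)>t_{\pi}\zeta(b)$, and $t_{\pi}\zeta$ obstructs $\gamma$.

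The reverse of a reduced word for $\zeta^{-1}$ is a reduced word for $\zeta$, so we may take $\bw'$ to end with $\pi$. Deleting this last letter from $\bw$ leaves a proper segment that is not reduced. This contradicts \eqref{eq:min}.
\end{proof}

\begin{clm} \label{c:peak}
Every peak of $\zeta$ ends at $a$ modulo $n$.
\end{clm}

\begin{proof}
Let $\pi$ be a peak, and take $\bw'=\pi\bw''$. We apply Lemma~\ref{lem:pair} to $\gamma\pi$. Relation (Z1) is excluded by \eqref{eq:min}, and $\pi$ does not start at $b$ by Claim~\ref{c:b}.

Suppose that (R1) applies. The arc $\gamma$ does not lie inside $\pi$, since $\zeta$ does not fix $[a,b]$ pointwise. So $\pi$ is disjoint from $\gamma$ or lies inside it. Then $\zeta t_{\pi}$ has the same value at $b$ as $\zeta$, and the same set of values on $(a,b)$. Hence $\zeta t_{\pi}$ obstructs $\gamma$, and $\bw \sim \pi\gamma\bw''$ has the non-reduced proper segment $\gamma\bw''$. This contradicts \eqref{eq:min}. The only remaining alternative is that $\pi$ ends at $a$.
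\end{proof}

Since $\zeta$ has a peak, $a$ is down. By Claim~\ref{c:peak}, all down points of $(a,a+n)$ precede all up points of that interval. By Claim~\ref{c:b}, either $b$ is down, or
\begin{equation} \label{eq:fixed}
\text{$b$ is fixed, and there is an up point $c \in (a,b)$ with $\zeta(c)>b$.}
\end{equation}

\subsection{The case of at least two down classes.}

Let $a'$ be the first non-fixed point after $a$. It is down, and $a' \le b$; in case \eqref{eq:fixed} we have $a'<c<b$. Apply Lemma~\ref{lem:sweep} to $\zeta$ and $a<a'$. If $m \ge 1$, then $[p,c_{1}] \subset (a-n,a)$ contains a peak, contrary to Claim~\ref{c:peak}. So $m=0$.

In outcome (II), $\bw$ is congruent to a word beginning with $\arc{a}{b}\arc{p}{a'}$. Since $p<a<a' \le b$, this is a word from (Z1), a contradiction.

In outcome (I), we have
\[ \bw \sim \arc{a}{b}\arc{p}{a}\arc{a}{a'}\,\bw'' \]
for some word $\bw''$. Since $p$ is up, $p \ne b-n$. If $p<b-n$, then $a-n<p<b-n<a$, and (Z1) applies to the first two letters. If $p>b-n$ and $a'=b$, then (Z2) applies to the first three letters. Both are excluded by \eqref{eq:min}. Hence $p<a<a'<b<p+n$, and (R2) gives
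\[ \bw \sim \arc{a}{a'}\arc{a'}{b}\arc{p}{a'}\,\bw''. \]
The product of $\arc{p}{a'}\bw''$ is
\[ \zeta\,t_{\arc{a}{b}}\,t_{\arc{a}{a'}}\,t_{\arc{a'}{b}}=\zeta\,t_{\arc{a}{a'}}. \]
This element agrees with $\zeta$ on $(a',b]$. It therefore obstructs $\arc{a'}{b}$, both when $b$ is down and in case \eqref{eq:fixed}. Hence the proper segment $\arc{a'}{b}\arc{p}{a'}\bw''$ is not reduced, again contradicting \eqref{eq:min}.

\subsection{The case of one down class.}

Now the down points are exactly the translates of $a$, so \eqref{eq:fixed} holds. By \eqref{eq:flux} with $z=b$, some down point larger than $b$ is sent below $b$. It follows that $\zeta(a)<b-n$.

Set $x_{0}:=a$, and let $x_{1}>x_{2}>\cdots$ be the up points of $\zeta$ below $a$. Let $j$ be the least index with $x_{j}<b-n$. Since $c-n$ is up and $b-n$ is fixed,
\[ a-n<x_{j}<b-n<x_{j-1}<\cdots<x_{0}=a. \]
For $0 \le i<j$, set $\zeta_{i}:=\zeta\,t_{\arc{x_{1}}{x_{0}}} \cdots t_{\arc{x_{i}}{x_{i-1}}}$. Then $\zeta_{i}(x_{i})=\zeta(a)<x_{i}$, and $\zeta_{i}$ agrees with $\zeta$ on $[x_{i+1},x_{i}-1]$. So $\arc{x_{i+1}}{x_{i}}$ is a peak of $\zeta_{i}$. Hence $\bw$ is congruent to a word beginning with
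\[ \arc{a}{b}\arc{x_{1}}{a}\arc{x_{2}}{x_{1}} \cdots \arc{x_{j}}{x_{j-1}}. \]
For $j=1$ this is a word from (Z1). For $j \ge 2$ it is the mirror image of a word from (Z3), with $m=j-1$. Both contradict \eqref{eq:min}.

This proves Proposition~\ref{prop:zero}, and completes the proof of Theorem~\ref{thm:pres}.

\section{Proof of Theorem~\ref{thm:const}.}
\label{sec:const}

\subsection{Pieri classes.}

Set $E^{k}_{p}:=\sigma_{(1^{p}),k}$ for $p \ge 0$, and $E^{k}_{p}:=0$ for $p<0$. We use three known facts.

\begin{itemize}
\item[(F1)] The quantum Pieri formula (\cite[Corollary~4.3]{P}; it is also the lowest-degree part of the main theorem of \cite{NS}). The product $E^{k}_{p} * \sigma_{u}$ is the weighted sum of the endpoints of the directed paths from $u$ with labels $s_{i_{1}j_{1}},\dots,s_{i_{p}j_{p}}$ such that $i_{s} \le k<j_{s} \le n$, the $i_{s}$ are distinct, and $j_{1} \ge \cdots \ge j_{p}$. The same holds with $j_{1} \le \cdots \le j_{p}$.

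\item[(F2)] If $\lambda_{1} \le n-k$, then
\begin{equation} \label{eq:det}
\sigma_{\lambda,k}=\det\bigl(E^{k+j-1}_{\lambda'_{i}-i+j}\bigr)_{1 \le i,j \le n-k}
\end{equation}
in the quantum product. Indeed, column operations in the Jacobi--Trudi determinant give $s_{\lambda}(x_{1},\dots,x_{k})=\det(e_{\lambda'_{i}-i+j}(x_{1},\dots,x_{k+j-1}))$. This is a combination of standard elementary monomials, and the quantization of \cite{FGP} replaces $e_{p}(x_{1},\dots,x_{l})$ by $E^{l}_{p}$ in such a combination. If $\lambda$ has more than $k$ rows, both sides of \eqref{eq:det} vanish.

\item[(F3)] Duality of flags induces a ring automorphism with $\sigma_{u} \mapsto \sigma_{w_{\circ}uw_{\circ}}$ and $q_{i} \mapsto q_{n-i}$, where $w_{\circ}$ is the longest element. It sends $\sigma_{\lambda,k}$ to $\sigma_{\lambda',n-k}$. On affine permutations it is conjugation by $c \mapsto n+1-c$, so it interchanges the left and right sides.
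\end{itemize}

Call $\zeta$ \emph{$p$-special} if $\rho(\zeta)=p$ and $\zeta$ has exactly $p$ up classes.

\begin{lem} \label{lem:pieri}
We have $E^{k}_{p} * \sigma_{x}=\sum \sigma_{\zeta x}$, where $\zeta$ runs over the $p$-special elements that are $k$-admissible at $x$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:act}, a path in (F1) is a reduced word whose product is $p$-special and $k$-admissible at $x$. Conversely, let $\zeta$ be such an element. In any reduced word for $\zeta$, each up class moves exactly once. So the letters are the arcs $\arc{c}{\zeta(c)}$ with $c$ up, and the $i_{s}$ are distinct.

A down point currently at $z$ can be moved only by the unique letter ending at $z$. Hence $\zeta$ determines which letters move a given down point, and in what order. These are the letters with a given value of $j_{s}$.

If two letters share an endpoint, they have the form $\arc{c}{\zeta(c)}$ and $\arc{c'}{c}$. They occur in this order and move the same down point. By Lemma~\ref{lem:pair}, adjacent letters with different $j_{s}$ therefore commute. Sorting by $j_{s}$ produces exactly one path as in (F1).
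\end{proof}

\subsection{Finishing the proof.}

Let $m_{\lambda,k}(\zeta,u)$ be the coefficient of $\sigma_{\zeta u}$ in $\sigma_{\lambda,k} * \sigma_{u}$. By linearity over the $q_{i}$, it suffices to consider $u \in S_{n}$.

If $\sigma_{\lambda,k} \ne 0$, then by the quantum Monk formula it occurs in the $|\lambda|$-th power of $E^{k}_{1}$. All structure constants are nonnegative, so $m_{\lambda,k}(\zeta,u) \ne 0$ implies $u \le_{k} \zeta u$. By Corollary~\ref{cor:comp}, only $k$-admissible $\zeta$ occur. The case $\zeta=e$ is trivial, so assume $\zeta \ne e$. We show that $m_{\lambda,k}(\zeta,u)$ is the same for all pairs $(u,k)$ for which $\zeta$ is admissible.

\medskip\noindent\textbf{Step 1.}
Let $i \ne k$, and suppose that $\zeta$ is $k$-admissible at both $u$ and $u':=us_{i,i+1}$. We claim that $m_{\lambda,k}(\zeta,u)=m_{\lambda,k}(\zeta,u')$. (This is a form of the reduction identities of \cite{LL}.)

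By (F3) we may assume $i<k$, and we may also assume $\lambda_{1} \le n-k$. By \eqref{eq:det} and Lemma~\ref{lem:pieri}, $m_{\lambda,k}(\zeta,u)$ is a signed count of factorizations
\begin{equation} \label{eq:fact}
\zeta=\zeta_{n-k} \cdots \zeta_{1},
\end{equation}
in which $\zeta_{j}$ is special of a prescribed rank and is $(k+j-1)$-admissible at $\zeta_{j-1} \cdots \zeta_{1}u$.

Positions $i$ and $i+1$ are on the left at every stage. By (A2), a point in position $i+1$ may overtake a point in position $i$, but never conversely. So if two such points were reversed at some stage, they would form an inversion of $\zeta$ violating (A2) at $u'$. Hence no such pair is ever reversed, and exchanging the two positions preserves admissibility at each stage. By symmetry, $u$ and $u'$ admit the same factorizations \eqref{eq:fact}. This proves the claim.

\medskip\noindent\textbf{Step 2.}
Suppose that $\zeta$ fixes the class in position $1$; then $k \ge 2$. Let $\bar{\zeta}$ and $\bar{u}$ be obtained by deleting this class and this position, and renumbering in increasing order. We claim that
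\[ m_{\lambda,k}(\zeta,u)=m_{\lambda,k-1}(\bar{\zeta},\bar{u}), \]
where the right-hand side is computed for $Fl_{n-1}$.

Both sides vanish if $\lambda_{1}>n-k$. Otherwise, expand the left-hand side by \eqref{eq:det} and (F1). The value in position $1$ increases whenever that position is used, so the contributing paths never use it. Conditions (B) and (Q) for the other labels do not involve position $1$. Deleting it therefore gives exactly the paths that compute the right-hand side.

By (F3), a fixed class in position $n$ can be deleted in the same way, with $k$ unchanged.

\medskip\noindent\textbf{Step 3.}
Once the side of each class is given, (A2) requires the total order on each side to extend a relation determined by $\zeta$. Any two such total orders are connected by adjacent transpositions through total orders of the same kind. Moreover, (A2) never requires a class to precede a fixed class on the left, or to follow a fixed class on the right. By Steps 1 and 2, we may therefore move every fixed class to an end and delete it.

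After all fixed classes are deleted, (A1) determines the sides and the value of $k$. By Step 1, the coefficient does not depend on the remaining choice of orders. We define $c_{\lambda}(\zeta)$ to be this common value.

It is invariant under deletion of fixed classes by construction. Finally, the count \eqref{eq:fact} is unchanged if we conjugate all the $\zeta_{j}$ by $c \mapsto c+1$ and add $1$ modulo $n$ to the entries of $u$. This completes the proof of Theorem~\ref{thm:const}.

\appendix
\section{Examples.}
\label{sec:ex}

In this appendix, compositions of the operators $\bv_{ab}$ act from right to left, as in \cite{CM}.

\begin{ex}
Let $n=3$. Relation (R3) with $(a,b,c_{0})=(1,2,3)$ reads
\[ \bv_{12}\bv_{31}\bv_{13} \equiv \bv_{32}\bv_{23}\bv_{12}. \]
The common product is $\zeta:1 \mapsto 5,\ 2 \mapsto 1,\ 3 \mapsto 0$. It has $\delta(\zeta)=4$, $\ell(\zeta)=5$, and $\rho(\zeta)=3$, and it is $1$-admissible at $132$. The two words give the chains
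\[ 132 \to 312 \to q_{1}132 \to q_{1}231 \qquad \text{and} \qquad 132 \to 231 \to 321 \to q_{1}231. \]
\end{ex}

\begin{ex}
Let $n=4$. Relation (Z3) with $(a,b,c_{0},c_{1})=(1,2,3,4)$ reads
\[ \bv_{42}\bv_{34}\bv_{13} \equiv 0. \]
The values $2$ and $3$ both move down, so both start on the right. The first operator requires $3$ to start in an earlier position than $2$, and the last operator requires the opposite. Each of $\bv_{34}\bv_{13}$ and $\bv_{42}\bv_{34}$ is nonzero and is equivalent to no other word.
\end{ex}

\end{document}
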